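# VISCOSITY RELAXATION OF Al-Y AND Al-Ni-REM MELTS AS DIFFUSIVE DISSOLUTION OF A SEDIMENT

Claude

*Autonomous unpublished manuscript*

**Abstract:** The hours-long non-monotonic relaxation of viscosity in Al-REM melts is studied theoretically. It is proved that microscopic inclusions dissolving under diffusion control cannot sustain it, even when the diffusion is strongly nonlinear. A bed of settled intermetallic crystals can. The reading of an oscillating-cup viscometer is derived for a stratified melt. Under explicit conditions it is proved to fall, to rise to a peak at the moment the bed disappears, and to fall again. The peak time is bounded from both sides, scales as the square of the sample height, and decreases with temperature. An ordinary diffusion coefficient gives the measured time scale.

*Keywords*: melt, viscosity, relaxation, macrosegregation, Stefan problem.

## 1. Introduction

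The structure of an amorphous Al-based alloy depends on how its melt was held before quenching, and viscosity is a common guide to this treatment. Lad'yanov, Bel'tyukov, Menshikova and Vasin [1] found that the viscosity of Al-Y and Al-Ni-REM melts (REM is a rare-earth metal) needs 70–280 min to settle after melting. In the ternary melts it decreases, passes through a peak, and decreases again. The peak comes earlier at higher temperature. They ascribed it to the dispersion and dissociation of inherited micro-groups. Their semi-empirical formula has two free time constants. It is a monotonic function of a sum of two exponentials, so it has at most one extremum and cannot describe a minimum followed by a peak.

Later theories kept the microscopic picture. Vasin, Menshikova and Ivshin [2] estimated that the inclusions, about $10^{-5}$ m in size, dissolve by linear diffusion in $10^{-2}$ s. They therefore turned to Cahn–Hilliard dynamics and Ostwald ripening. This approach was developed in [3–5] with a combined Gibbs potential of the liquid and the compound. It gives qualitative curves, and the long time comes from an effective diffusion coefficient close to zero.

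Closest to the present work are the experiments [6,7], where the relaxation is connected with large-scale inhomogeneity. Yagodin and Son [7] note that it had been seen in samples of 12–15 g and not in samples below 1 g. The idea of a macroscopic inhomogeneity is theirs. The settling of primary intermetallics in aluminium melts is also well known [8].

This paper gives a rigorous lifetime bound for microscopic inclusions, and a macroscopic mechanism in which both the time scale and the non-monotonic shape follow from the transport equations. No new measurements are reported.

## 2. Objects and calculation procedure

The sample fills a cylinder of radius $R$ and height $H$. As in [1], it is closed by a lid that moves with the crucible. It is treated as a binary alloy of constant molar volume, without convection. The local REM concentration $c$ counts both liquid and crystals, and $\bar c$ is its mean. Liquid saturated with the intermetallic has concentration $c_L(T)$. Above the liquidus, $\bar c<c_L$.

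The viscometer measures damping, which is converted to a kinematic viscosity $\nu$ as if the sample were uniform [9]. This conversion must first be extended to a stratified sample.

Let the mobile part occupy $z_b<z<H$, above a rigid part that moves with the crucible. Let its density $\rho(z)$ and dynamic viscosity $\eta(z)$ be positive and piecewise smooth, and put $w=\sqrt{\rho\eta}$. At frequency $\omega$ the angular velocity $\Omega(r,z)$, normalised to 1 on the walls, obeys

$$i\omega\rho\,\Omega=r^{-3}\partial_r(\eta r^3\partial_r\Omega)+\partial_z(\eta\,\partial_z\Omega).$$

Integration by parts gives the torque as $Z=B(\Omega,\Omega)$, where

$$B(U,\zeta)=\int(\eta\nabla U\cdot\nabla\zeta+i\omega\rho\,U\zeta)\,2\pi r^3\,dr\,dz .$$

For a thin viscous layer, $\delta=\sqrt{\nu/\omega}\to0$ at fixed profiles,

$$Z=\sqrt{i\omega}\left\{2\pi R^3\int_{z_b}^H w\,dz+\frac{\pi R^4}{2}\,[w(z_b)+w(H)]\right\}\,[1+O(\delta)].\tag{1}$$

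*Proof.* Put $k(z)=\sqrt{i\omega\rho/\eta}$. Let $\tilde k$ be $k$ with each jump interpolated linearly over a length $\delta$. Define

$$U_1=e^{-\tilde k(z)(R-r)},\qquad U_2=e^{-k(z_b)(z-z_b)},\qquad U_3=e^{-k(H)(H-z)},$$

$$U=1-\prod_j(1-U_j),\qquad J=\big(\eta\,\partial_rU_1,\ \eta(z_b)\,\partial_zU_2+\eta(H)\,\partial_zU_3\big).$$

Then $U=1$ on the walls. Consider the residuals $e_1=\eta\nabla U-J$ and $e_2=i\omega\rho U-\operatorname{div}J$, with the divergence taken for the weight $r^3$.

Both $e_1$ and $\delta e_2$ are $O(1)$ in wall layers of width $\delta$. They are $O(1/\delta)$ in rings of cross-section $\delta^2$ at the edges and where a jump meets the side wall. They decay exponentially away from these sets, so their squares have bounded integrals.

Hence, for $\zeta$ vanishing on the walls, $|B(U,\zeta)|\le C\|\zeta\|$. Here $\|\zeta\|^2$ is the weighted integral of $\eta|\nabla\zeta|^2+\omega\rho|\zeta|^2$, and $C$ does not depend on $\delta$. Take $\zeta=U-\Omega$. Since $B(\Omega,\zeta)=B(\Omega,\bar\zeta)=0$,

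$$\|\zeta\|^2\le\sqrt2\,|B(\zeta,\bar\zeta)|=\sqrt2\,|B(U,\bar\zeta)|\le\sqrt2\,C\|\zeta\| .$$

Thus $|B(U,U)-Z|=|B(\zeta,\zeta)|=O(1)$. Integrating the three exponentials in $B(U,U)$ gives the leading term of (1), which is of order $1/\delta$. Overlaps and wall curvature add $O(1)$. ∎

For weak damping and a heavy suspension, the melt's contribution to the decrement is proportional to $\operatorname{Re}Z$. Let $\bar w$ and $\nu_{eq}$ refer to the uniform melt. To leading order the reported viscosity is

$$\frac{\nu_{app}}{\nu_{eq}}=\left(\frac{W}{\bar w}\right)^2,\qquad W=\frac{1-2b}{H}\int_{z_b}^Hw\,dz+b\,[w(z_b)+w(H)],\qquad b=\frac{R}{4H+2R}.\tag{2}$$

For periods of a few seconds, $\delta\approx0.6$ mm. Formula (2) applies to layers thicker than this, so the steps and cusps found below are rounded in a real instrument.

## 3. Results and discussion

Consider first how long inherited inclusions can survive. Put $u=c-\bar c$, and denote volume averages by $\langle\cdot\rangle$. Suppose that

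$$\partial_tc=\nabla^2\psi,\qquad \langle\psi u\rangle\ge D_*\langle u^2\rangle,\qquad D_*>0,\tag{3}$$

with no flux through the walls. Two cases are of interest.

*(i) Crystals in a liquid.* Let the liquid have any diffusion coefficient $D(c)\ge D_0$. Let crystals of composition $c_p>c_L$ have a uniform surface concentration not below $c_L$. This includes Ostwald ripening of spheres, since curvature raises the solubility. Take $\psi=\int_{\bar c}^cD\,dc$ in the liquid, and continue it as a constant into each crystal. Then (3) holds with

$$D_*=D_0\,\frac{c_L-\bar c}{c_p-\bar c}.$$

*(ii) The Cahn–Hilliard equation.* Here $\psi=M[f'(c)-\varepsilon^2\nabla^2c]$, and the gradient term adds $M\varepsilon^2\langle|\nabla u|^2\rangle\ge0$ to $\langle\psi u\rangle$. So (3) holds with

$$D_*=M\inf_c\frac{f'(c)-f'(\bar c)}{c-\bar c},$$

whenever this is positive. Intervals of zero or negative $f''$ are allowed. The combined potential of [4,5], minimised over the solid fraction, is the common-tangent envelope, and it has $D_*>0$ above the liquidus.

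To describe the initial state, take nested partitions of the sample into convex cells of diameters at most $\ell_1<\dots<\ell_n$. The last partition is the whole sample. Let $\sigma_0$ be the initial r.m.s. value of $u$, and $\sigma_j$ that of its cell averages in partition $j$. Define the length

$$\Lambda=\sigma_0^{-1}\sum_{j=1}^n\ell_j\sigma_{j-1}.$$

**Theorem 1.** *Under (3),*

$$\frac1{\sigma_0^2}\int_0^\infty\langle u^2\rangle\,dt\le\frac{\Lambda^2}{2\pi^2D_*}.\tag{4}$$

*Proof.* The argument combines the standard $H^{-1}$ estimate [10] with a multiscale Poincaré inequality of the kind used in [11]. Solve $-\nabla^2\chi=u$ with zero normal derivative, and put $Q=\langle|\nabla\chi|^2\rangle=\langle u\chi\rangle$. Then

$$\dot Q/2=\langle\chi\nabla^2\psi\rangle=-\langle\psi u\rangle\le-D_*\langle u^2\rangle ,$$

so $\int\langle u^2\rangle dt\le Q(0)/2D_*$.

Let $P_j$ denote cell averaging, with $P_0$ the identity. At $t=0$ write $u=\sum_j(P_{j-1}-P_j)u$. The $j$-th term has r.m.s. value at most $\sigma_{j-1}$ and zero mean in each cell of partition $j$. On a convex cell of diameter $\ell$, the Payne–Weinberger inequality [12] bounds the variance of $\chi$ by $(\ell/\pi)^2$ times the mean of $|\nabla\chi|^2$. Therefore $Q\le\sum_j\sigma_{j-1}(\ell_j/\pi)\sqrt Q$, that is, $Q(0)\le(\sigma_0\Lambda/\pi)^2$. ∎

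For inclusions placed independently beyond a distance $\ell_0$, take $\ell_j=2^j\ell_0$ and the usual law $\sigma_j=2^{-3j/2}\sigma_0$. This gives $\Lambda<7\ell_0$.

As an example take Al$_{95}$Y$_5$ at 870°C. Interpolating the liquidus data of [1] gives $c_L\approx8.6$ at.%, and $c_p=25$ at.%. With $D_0=7\cdot10^{-9}$ m²/s [2], we have $D_*>7\cdot10^{-10}$ m²/s. For $\ell_0=2\cdot10^{-5}$ m, the right side of (4) is below 1.5 s.

The crystal volume fraction is at most $\langle u^2\rangle/(c_p-\bar c)^2$, and $\sigma_0\le c_p-\bar c$. Its average over the observed 160 min is therefore below $2\cdot10^{-4}$, far too little to affect the viscosity. Conversely, a lifetime of even $10^3$ s requires $\Lambda>3$ mm.

So a vanishing diffusion coefficient inside the REM-rich regions does not help: within (3), the inhomogeneity must be macroscopic. The theorem does not cover dissolution limited by interface kinetics. Nor does it cover diffuse-interface potentials for which $f(c)-f'(\bar c)c$ has a second minimum.

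The procedure of [1] offers a source of such an inhomogeneity. Each sample was melted, cooled and reheated in the crucible, so it passed twice through the range where primary crystals coexist with liquid. A crystal of radius 10 μm and excess density $10^3$ kg/m³ sinks 25 mm in about 3 min.

Assume therefore that the exposure begins with a bed $0<z<s_0$ of overall concentration $c_s>c_L$. It lies under a lighter liquid of concentration $c_e<\bar c$. Put

$$m=c_s-c_L,\qquad \Delta c=c_s-c_e,\qquad\text{so that}\quad s_0/H=(\bar c-c_e)/\Delta c .$$

The lower part of the bed, $z<s_1$, is interlocked and rigid. The upper part is loose and flows as a suspension with $w=w_s$. In the clear liquid $w=w(c)$ is the equilibrium isotherm. Write $w_e=w(c_e)$ and $w_L=w(c_L)$.

The liquid inside the bed is saturated and carries no flux. With constant $D$,

$$\partial_tc=D\,\partial_z^2\min(c,c_L),\tag{5}$$

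with no flux at $z=0$ and $z=H$. This is the one-phase Stefan problem. The bed dissolves from its top $z=s(t)$. With $p=-\partial_zc$ and $V=-\dot s$, the front conditions are $c=c_L$ and $mV=Dp$. Let $t_1$ and $t_*$ be the times when $s=s_1$ and $s=0$.

The following standard facts are used [13]. The solution is unique, and the front and the liquid profile are smooth for $0<t\le t_*$. Two solutions on an interval remain ordered if their initial data and inward boundary fluxes are ordered. By the maximum principle and Hopf's lemma, $p>0$ in the liquid below the lid, $V>0$, and $\partial_tc(H,t)>0$.

Let $\alpha>0$ be the root of Neumann's equation [14],

$$\sqrt\pi\,\alpha e^{\alpha^2}(1+\operatorname{erf}\alpha)=(c_L-c_e)/m .$$

**Lemma.** *For $0<t\le t_*$, the function $p\,e^{(z-s_0)^2/4Dt}$ is non-increasing in $z$ in the liquid, and*

$$s_0-s\le2\alpha\sqrt{Dt},\qquad Dp\le V\Delta c .\tag{6}$$

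*Proof.* Compare $c$ with a rescaled copy of itself, a device due to Bénilan and Crandall [15]. For $\lambda>1$, the function $c^\lambda=c(s_0+\lambda(z-s_0),\lambda^2t)$ solves (5) on a shorter interval, with the same initial step and zero end fluxes.

Fix $t<t_*$ and take $\lambda$ close to 1. Up to time $t$, the solution $c$ has zero flux at the lower end of this interval and an outward flux at the upper end. Hence $c\le c^\lambda$. Differentiating at $\lambda=1$ gives $2t\,\partial_tc+(z-s_0)\partial_zc\ge0$. Equivalently, $2Dt\,\partial_zp+(z-s_0)p\le0$. This is the first claim, and it extends to $t_*$ by continuity.

Neumann's solution for an unbounded liquid has its front at $s_0-2\alpha\sqrt{Dt}$. It has an outward flux at $z=H$, so it lies below $c$ until its front reaches $z=0$. This gives the first inequality in (6).

The two results imply $p\le e^{\alpha^2}p(s,t)=e^{\alpha^2}mV/D$. Finally, $e^{\alpha^2}-1\le\alpha e^{\alpha^2}\le(c_L-c_e)/m$, so $me^{\alpha^2}\le\Delta c$. ∎

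Let $w(c)$ be smooth with $w'>0$ on $[c_e,c_L]$. Put $\gamma=\max w'$ and $\kappa=\int_{c_e}^{c_L}\max(w'',0)\,dc$, and define

$$G_1=(1-2b)(w_s-w_e)-\gamma\Delta c,\qquad G_2=w_L+m\,w'(c_L)-\kappa\Delta c .$$

The condition $G_1>0$ says that the loose layer damps appreciably more than the liquid. The condition $G_2>0$ limits the upward curvature of the isotherm, and it always holds for a straight or concave one.

**Theorem 2.** *Let $0<s_1<s_0\le H/2$ and $G_1,G_2>0$. Then the reading (2) has the following properties.*

*(a) First fall. For $0<t<t_1$, $W(t)\le W(0)-G_1(s_0-s)/H$. At $t_1$ it drops by a further $b(w_s-w_L)>0$.*

*(b) Rise. For $t_1<t<t_*$, $W$ increases strictly. The total rise is at least $(1-2b)G_2s_1/H$.*

*(c) Peak and second fall. $W$ has a strict local maximum at $t_*$. If $w''\ge0$, it decreases strictly to $\bar w$ for all $t>t_*$.*

*(d) Peak time. With $F(x)=1-\dfrac8{\pi^2}\displaystyle\sum_{n\ \rm odd}n^{-2}e^{-n^2\pi^2x/4}$,*

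$$\frac{s_0^2}{4\alpha^2D}\le t_*\le\frac{H^2}{D}\,F^{-1}\!\left(\frac{\bar c-c_e}{c_L-c_e}\right).\tag{7}$$

*At fixed concentrations and proportions, $t_1$ and $t_*$ are proportional to $H^2/D$. For a given initial state, both decrease with temperature if $D$ and $c_L$ increase with it.*

*(e) Final stage. $W-\bar w$ decays with time constant $H^2/2\pi^2D$ if $w''(\bar c)\ne0$, and $H^2/4\pi^2D$ for a straight isotherm.*

*Proof.* (a) Here $z_b=s_1$ and $w(z_b)=w_s$. Put $x=s_0-s$. Conservation of solute gives $\int_s^H(c-c_e)dz=x\Delta c$. Since $c$ decreases with $z$ and $H-s\ge H/2$, it follows that $c(H,t)-c_e\le2x\Delta c/H$. Using $w-w_e\le\gamma(c-c_e)$ in (2),

$$W(t)-W(0)\le\frac xH\left[(1-2b)(w_e-w_s+\gamma\Delta c)+2b\gamma\Delta c\right]=-\frac{G_1x}{H}.$$

At $t_1$ the value $w(z_b)$ changes from $w_s$ to $w_L$. The inequality $w_s>w_L$ follows from $G_1>0$.

(b) Now $z_b=s$ and $w(z_b)=w_L$. Integration by parts and the front condition give

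$$\frac d{dt}\int_s^Hw\,dz=V\,[w_L+m\,w'(c_L)]-D\int_s^Hw''p^2dz .$$

By (6), and since $p\,dz=-dc$, the subtracted term is at most $\kappa V\Delta c$. The lid term in (2) increases. Hence $\dot W\ge(1-2b)G_2V/H>0$, and integration gives the total rise.

(c) After $t_*$ the sample is liquid, $z_b=0$, and $c$ obeys the linear diffusion equation. The reading is continuous at $t_*$. Put $t'=t-t_*$. The even extension of $c(z,t_*)$ has a corner at $z=0$, so

$$c(0,t)=c_L-2p(0,t_*)\sqrt{Dt'/\pi}+O(t').$$

The other terms of (2) change by $O(t')$. Since $p(0,t_*)>0$, $W$ falls immediately, and with (b) this gives the maximum.

Now let $q(z,t)=p(z,t)-p(H-z,t)$ on $0<z<H/2$. The Lemma gives

$$p(H-z,t_*)\le p(z,t_*)\exp\left[-\frac{(H-2z)(H-2s_0)}{4Dt_*}\right]\le p(z,t_*).$$

So $q(\cdot,t_*)\ge0$, and it is positive near $z=0$. For $t>t_*$, $q$ solves the diffusion equation with zero end values. Hopf's lemma gives $\partial_zq(0,t)>0$, which means

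$$\partial_tc(0,t)+\partial_tc(H,t)<0 .$$

If $w''\ge0$, then $w'(c(0,t))\ge w'(c(H,t))>0$. Together with $\partial_tc(H,t)>0$, this shows that the sum of the two face terms in (2) decreases strictly. The side-wall integral has derivative $-D\int w''p^2dz\le0$.

(d) The lower bound is (6) with $s=0$. For the upper bound, let $\hat c$ solve the linear equation on $(0,H)$ with $\hat c(0,t)=c_L$, no flux at the lid, and initial value $c_e$. While the bed exists, the maximum principle gives $\hat c\le c$. The mean of $\hat c$ is $c_e+(c_L-c_e)F(Dt/H^2)$ [14], and it cannot exceed $\bar c$. This proves (7).

The function $v=(c-c_L)/(c_L-c_e)$ solves $\partial_tv=D\,\partial_z^2\min(v,0)$. Its initial values are $-1$ in the liquid and $m/(c_L-c_e)$ in the bed. Rescaling $z$ and $t$ gives the $H^2/D$ law. Raising $c_L$ lowers the initial data, and hence lowers $v$ at every value of $Dt$. So $Dt_1$ and $Dt_*$ cannot increase.

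(e) Write $c=\bar c+\sum_nA_ne^{-n^2\mu t'}\cos(n\pi z/H)$, with $\mu=\pi^2D/H^2$. Here $A_n=(2/n\pi)\int_0^Hp(z,t_*)\sin(n\pi z/H)\,dz$. Thus $A_1>0$ because $p>0$, and $A_2>0$ because $q\ge0$ and $q\not\equiv0$. Terms odd about the mid-plane cancel in (2), which leaves

$$W-\bar w=\tfrac14(1+2b)\,w''(\bar c)A_1^2e^{-2\mu t'}+O(e^{-4\mu t'}).$$

For a straight isotherm the leading term is $2bw'A_2e^{-4\mu t'}$. ∎

The sequence fall–peak–fall thus needs no instability and no anomaly of the isotherm. Loose crystals add damping, so the reading falls while they dissolve. The rigid part takes material out of the flow, so the reading rises while it dissolves. Once the bed is gone, the enriched bottom layer is no longer replenished and the reading falls again.

For $w''\ge0$, the late readings exceed the equilibrium value, which is the sign of the hysteresis found in [1]. A fully rigid bed ($s_1=s_0$) starts at stage (b). This agrees with the initial growth in Al$_{95}$Y$_5$ and Al$_{90}$Y$_{10}$, which [1] attributed to undissolved crystals.

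The time scale can be compared with the data. The Table converts the relaxation times $\tau$ of [1] into diffusion lengths. It uses the Stokes–Einstein–Sutherland estimate $D=k_BT/4\pi\rho\nu r_a$ with the Arrhenius fits of [1]. The same values $\rho=2700$ kg/m³ and $r_a=0.18$ nm are used for all alloys.

For all eight alloys the lengths lie between 5.5 and 10 mm, which is the scale of a crucible. They are smaller at the higher temperature, the trend that (d) gives for the peak.

The sample height is not stated in [1]. The sizes quoted in [7] correspond to $R\approx7.5$ mm and $H\approx25$ mm. For Al$_{95}$Y$_5$ at 870°C, take the eutectic value $c_e=3$ at.% and assume $c_s=15$ at.%. Then $s_0=H/6$ and $\alpha=0.327$, and (7) gives

$$6.4\ \text{mm}\le\sqrt{Dt_*}\le7.9\ \text{mm}.$$

The upper bound does not depend on $c_s$. For $D=7\cdot10^{-9}$ m²/s this is 97–149 min, against a measured total relaxation time of $160\pm20$ min. Given the uncertainty in $H$ and $D$, the agreement is meaningful to about a factor of two. No time constant has been fitted.

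Several points remain open. The bed is an assumption, and the theory does not predict which alloys form one. In particular, it does not explain the absence of relaxation in Al-Ni, the peak in hypoeutectic Al$_{99}$Y$_1$, or a second peak after an initial growth.

Peak heights and their decrease with temperature have not been tested, because they depend on $s_1$ and on the isotherm near $c_L$. For convex $w$, Jensen's inequality gives $W(t_*)-\bar w\ge b(w_L+w_e-2\bar w)$. With $b=0.065$, $w_L=2\bar w$ and $w_e=0.9\bar w$, the second fall is at least 12% of $\nu_{eq}$. For a straight isotherm with a slope of a few per cent per at.%, it is only about 2%. A pronounced second fall therefore requires an isotherm that steepens towards $c_L$.

The mechanism can be tested in three ways:

1. Halving the sample height at the same relative segregation should divide the peak time by four.
2. A sample quenched before the peak should contain undissolved crystals at the bottom, and one quenched after it should not.
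3. In the final stage, the density difference between bottom and top should decay with time constant $H^2/\pi^2D$, two to four times more slowly than the viscosity.

## 4. Conclusions

Inclusions that dissolve according to (3) obey the lifetime bound (4). For micrometre-scale inclusions in Al-Y melts it is of the order of a second, with nonlinear diffusion and Ostwald ripening included. Within this class of models, relaxation over hours requires macrosegregation.

A settled bed of intermetallic crystals provides it. Under the conditions of Theorem 2, its dissolution produces a fall, a peak and a second fall of the measured viscosity. The peak marks the disappearance of the bed and comes earlier at higher temperature, and ordinary diffusion gives the observed time scale. Whether real samples contain such a bed remains to be established by experiment. If they do, the holding time needed before quenching depends on the depth and stirring of the melt, and cannot be transferred directly from a viscometer to a casting crucible.

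**Table.** Relaxation times from [1] at the lowest and highest temperatures for which they are listed, with the estimated diffusion coefficients and diffusion lengths.

| Alloy | $T$, °C | $\tau$, min | $D$, $10^{-9}$ m²/s | $\sqrt{D\tau}$, mm |
|---|---|---|---|---|
| Al$_{87}$Ni$_8$Y$_5$ | 900 / 1200 | 210 / 75 | 8.0 / 12.2 | 10.0 / 7.4 |
| Al$_{86}$Ni$_8$La$_6$ | 900 / 1300 | 250 / 70 | 5.1 / 10.6 | 8.8 / 6.7 |
| Al$_{86}$Ni$_8$Ce$_6$ | 900 / 1200 | 200 / 80 | 5.4 / 8.9 | 8.0 / 6.5 |
| Al$_{86}$Ni$_6$Co$_2$Gd$_4$Y$_2$ | 920 / 1200 | 280 / 85 | 3.8 / 7.0 | 8.0 / 6.0 |
| Al$_{86}$Ni$_6$Co$_2$Gd$_4$Tb$_2$ | 920 / 1200 | 220 / 80 | 5.7 / 9.4 | 8.6 / 6.7 |
| Al$_{99}$Y$_1$ | 700 | 120 | 4.2 | 5.5 |
| Al$_{95}$Y$_5$ | 870 / 1070 | 160 / 80 | 4.5 / 6.5 | 6.6 / 5.6 |
| Al$_{90}$Y$_{10}$ | 1000 / 1200 | 200 / 130 | 5.4 / 7.8 | 8.1 / 7.8 |
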